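\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gp}{\mathfrak p}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gz}{\mathfrak z}
\newcommand{\Red}{\mathfrak R}
\newcommand{\Ab}{\mathfrak A}
\newcommand{\Sem}{\mathcal S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\begin{document}
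\title{The symmetric pairs with a Fano variety of reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variety of reductions for a reductive symmetric pair is the closure of the set of its Cartan subspaces in a Grassmann variety. We determine all pairs for which its normalization is a Fano variety. Besides the pairs of rank one, there are exactly twenty irreducible ones. For every other irreducible pair the canonical class is not even $\Q$-Cartier.

The proof uses a strengthening of the rigidity of anisotropic tori to an \'etale slice theorem, the computation of the Picard group, and the construction of divisors consisting of nilpotent algebras.
\end{abstract}

\maketitle

\section{Introduction}

Several remarkable Fano varieties compactify the set of Cartan subspaces of a symmetric pair. Ranestad and Schreyer \cite{RS}, and Iliev and Manivel \cite{IM1,IM2}, found examples of this kind. They led Le Barbier Gr\"unewald \cite{LB} to define the variety of reductions for any reductive symmetric pair. He proved that anisotropic tori are rigid under degeneration, used this to study orbits through subvarieties of reductions, and showed that the anticanonical class is positive on general lines.

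He left three matters open: the Picard group, the codimension of the set of non-regular reductions, and whether the Fano property of the examples persists. We strengthen his rigidity theorem and settle the first and third matters for the normalization, for all symmetric pairs. We also decide when that codimension is one, for a class of pairs containing all split pairs and all Cartesian squares.

\subsubsection*{Variety of reductions for a symmetric pair}
Let $G$ be a complex reductive group with an involution $\theta$. Put $K=(G^\theta)^\circ$, and let $\g=\gk\oplus\gp$ be the Cartan decomposition. The Cartan subspaces of $\gp$, or \emph{ordinary reductions}, have a common dimension $r$ and form an orbit $\Red_o$ in $\Gr(r,\gp)$. Its closure is the \emph{variety of reductions} $\Red$. We write $X$ for the normalization of $\Red$ and $H$ for the pull-back to $X$ of the Pl\"ucker class.

A reduction is \emph{regular} if it is the centralizer in $\gp$ of a regular element of $\gp$. It is \emph{nilpotent} if all its elements are nilpotent. The centre of $G$ does not affect $\Red$, and $\Red$ is the product of the varieties attached to the irreducible factors of the pair. So we take $G$ adjoint.

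For a root $\alpha$ of a Cartan subspace $\ga$, let $m(\alpha)$ be the sum of the multiplicities of the roots which are positive multiples of $\alpha$. We call a pair \emph{uniform} if $m(\alpha)$ has a constant value $m$. By the tables of multiplicities \cite[Ch.~X]{H}, the irreducible uniform pairs of rank at least two are:
\begin{itemize}
\item the split pairs, for which $\gp$ contains a Cartan subalgebra of $\g$ ($m=1$);
\item the Cartesian squares of simple groups ($m=2$);
\item $(\mathfrak{sl}_{2r+2},\mathfrak{sp}_{2r+2})$, with root system $A_r$ ($m=4$);
\item $(E_6,F_4)$, with root system $A_2$ ($m=8$).
\end{itemize}
We denote by $\Phi[m]$ the pair in this list with root system $\Phi$ and multiplicity $m$. For a Cartesian square we identify $\gk$ and $\gp$ with the simple Lie algebra, which we then call $\g$.

\subsubsection*{Rigidity of anisotropic tori}
The rigidity theorem of \cite[\S4]{LB} concerns a single degeneration of an algebra closed under the Chevalley--Jordan decomposition. We remove this hypothesis and describe a whole neighbourhood of the limit.

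\begin{theorem*}[\ref{th:slice}, \ref{co:rigid}, \ref{co:sub}]
Let $\gu\subset\gp$ be any abelian subspace, and let $K'$ and $\gp'$ be the centralizers of the semi-simple parts of its elements. Near $\gu$, the scheme of abelian subspaces of $\gp$ is \'etale locally the product of $K/K'$ with the scheme of abelian subspaces of $\gp'$. In particular, every subvariety of reductions is an \'etale slice in $\Red$.
\end{theorem*}

\subsubsection*{Picard group}
Iliev and Manivel asked for the Picard group in the case $A_r[2]$ \cite[Question~F]{IM2}. For the normalization the answer does not depend on the pair.

\begin{theorem*}[\ref{th:pic}]
For every irreducible symmetric pair, $\Pic X=\mathbb ZH$.
\end{theorem*}

\subsubsection*{Positivity of the anticanonical class}
By a Fano variety we mean a normal projective variety whose anticanonical class is $\Q$-Cartier and ample. In rank one, $\Red$ is a projective space.

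\begin{maintheorem}
For an irreducible symmetric pair of rank at least two, the following statements are equivalent.
\begin{enumerate}
\item The canonical class $K_X$ is $\Q$-Cartier.
\item $X$ is a Fano variety.
\item The pair is uniform, and the non-regular reductions have codimension at least two in $\Red$.
\item The pair is one of the twenty pairs $\Phi[m]$ below.
\[
\begin{array}{c|l}
m&\Phi\\ \hline
1&A_2,\ A_3,\ A_4,\ A_5,\ A_6,\ B_2,\ B_3,\ C_3,\ G_2\\
2&A_2,\ A_3,\ A_4,\ B_2,\ B_3,\ B_4,\ C_3,\ G_2\\
4&A_2,\ A_3\\
8&A_2
\end{array}
\]
\end{enumerate}
When they hold, $K_X$ is Cartier and $-K_X=(m+1)H$.
\end{maintheorem}

Outside this list $\Red$ itself is never Fano, since it is either not normal or not $\Q$-Gorenstein. Inside the list our conclusion concerns $X$. We do not prove that $\Red$ is normal where this is not already known, and we do not determine the singularities of $X$.

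\subsubsection*{Earlier work}
The Fano property was known for $A_2[m]$ \cite{IM1}, for $A_3[2]$ \cite{IM2}, and for $A_r[1]$ with $r\le4$ (\cite{RS}, corrected in \cite{JRS}). The cases $B_2[2]$ and $G_2[2]$ are reported in \cite{LB}.

For Cartesian squares, statement (3) is asserted without restriction on the rank in the arXiv versions of \cite[\S2]{IM2}, for type $A$, and of \cite[Theorem~1.2(iv)]{CZ}, for all types. Our theorem shows that it holds only in the small types listed. The possibility of a divisor swept out by small orbits was pointed out in \cite{LB}.

The closest negative results concern Hilbert schemes of points. Ercan \cite{E} studies punctual divisors in the smoothable component, obtained by dilation, from length ten on. Ga{\l}\k{a}zka and Micha{\l}ek \cite{GM} use torus weights to show that the smoothable component for ten points of $\C^9$ is not Gorenstein. These results are related to $A_9[2]$. Our obstruction is also a computation of weights, and in this series it appears exactly at $A_5[2]$.

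\tableofcontents

\section{Rigidity of anisotropic tori}

\subsection{Review of regular elements}
We use the following facts from \cite{KR}.
\begin{itemize}
\item The quotient $\gp/\!/K$ is $\ga/W$. The fibres of the quotient map have dimension $\dim\gp-r$, consist of finitely many orbits, and contain a dense set of regular elements. Hence the irregular elements have codimension at least two.
\item At a regular element $x$, the gradients of the basic invariants form a basis of the centralizer $\gp^x$.
\item A non-zero nilpotent $e\in\gp$ belongs to an $\mathfrak{sl}_2$-triple with neutral element $h\in\gk$, and $\dim\gp^e-\dim\gk^e=\dim\gp-\dim\gk$.
\end{itemize}
Let $\Ab_l$ be the scheme of abelian $l$-planes of $\gp$. By \cite[\S\S2--3]{LB}, $\dim\Red=\dim\gp-r$. Moreover $\Red_o$ and the set $\Red_r$ of regular reductions are open in $\Ab_r$, and $\Red_r$ lies in the smooth locus of $\Red$.

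For an abelian subspace $\gu$, the semi-simple parts of its elements form a subspace $\Sem(\gu)$ of some Cartan subspace.

\subsection{\'Etale slices}
Let $\gs$ be a subspace of a Cartan subspace. Let $\g'=\gk'\oplus\gp'$ be its centralizer and $K'$ its connected centralizer in $K$. Let $\Ab'_l$ be the scheme of abelian $l$-planes of $\gp'$ containing an element $y$ such that $\ad y$ is invertible on $\g/\g'$. Every abelian $l$-plane $\gu$ lies in $\Ab'_l$ for $\gs=\Sem(\gu)$. The next proof is in the spirit of Luna's slices \cite{Lu}.

\begin{theorem}\label{th:slice}
The morphism $K\times^{K'}\Ab'_l\to\Ab_l$ is \'etale.
\end{theorem}

\begin{proof}
Let $\g''$ be the orthogonal of $\g'$, and take $y\in\gu\in\Ab'_l$ as above. Since $\ad y$ exchanges $\gk\cap\g''$ and $\gp\cap\g''$ bijectively, $K\times^{K'}\gp'\to\gp$ is \'etale at $[1,y]$.

Let $\gu_R$ be an abelian deformation of $\gu$ over a local Artin algebra $R$, and let $y_R\in\gu_R$ lift $y$. There is $g\in K(R)$, congruent to $1$ and unique modulo $K'(R)$, with $g^{-1}y_R\in\gp'\otimes R$. The operator $\ad(g^{-1}y_R)$ preserves $\g'\otimes R$, is invertible on $\g''\otimes R$, and kills $g^{-1}\gu_R$. Hence $g^{-1}\gu_R\subset\gp'\otimes R$. Conversely, any $g$ with this last property satisfies $g^{-1}y_R\in\gp'\otimes R$. So $\gu_R$ has exactly one lift through $[1,\gu]$.
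\end{proof}

\begin{corollary}\label{co:rigid}
Let $\gu_1\subset\gp$ be any abelian subspace, let $\gu_0\in\overline{K\gu_1}$, and put $\gs=\Sem(\gu_0)$. There is a conjugate $\gu_1'\subset\gp'$ of $\gu_1$ such that $\gu_0\in\overline{K'\gu_1'}$ and $\gs\subset\Sem(\gu_1')$.
\end{corollary}

\begin{proof}
The \'etale map is open, and the preimage of $K\gu_1$ is a finite union of orbits. One of them contains $[1,\gu_0]$ in its closure, which gives $\gu_1'$.

Write $x\in\gu_0$ as $\lim k_ny_n$, with $k_n\in K'$ and $y_n\in\gu_1'$. The map $\Sem(\gu_1')\to\gp'/\!/K'$ is finite. So a subsequence of the semi-simple parts of the $y_n$ converges to a $K'$-conjugate of $x_s$. This conjugate is $x_s$, since $K'$ fixes $\gs$.
\end{proof}

If $\gu_1$ is closed under the Chevalley--Jordan decomposition, then $\gs\subset\gu_1'$ and hence $\gs\subset\gu_0$. This special case is the rigidity theorem of \cite{LB}.

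\subsection{Subvarieties of reductions}
Let $\Red'\subset\Red$ be the variety of reductions for $(\g',\theta)$. All its members contain $\gs$, so $\Red'\subset\Ab_r'$.

\begin{corollary}\label{co:sub}
The morphism $K\times^{K'}\Red'\to\Red$ is \'etale. Every reduction $\gu$ lies in $\Red'$ for $\gs=\Sem(\gu)$, and it is then the sum of $\gs$ and a nilpotent reduction of the derived pair of $\g'$.
\end{corollary}

\begin{proof}
The preimage of $\Red_o$ is $K\times^{K'}\Red'_o$, and \'etale pull-back commutes with taking reduced closures. Thus the preimage of $\Red$ is $K\times^{K'}\Red'$. For $\gs=\Sem(\gu)$, the reduction $\gu\in\Red'$ contains the anisotropic part of the centre of $\g'$, which is therefore equal to $\gs$. The last claim follows.
\end{proof}

For $\gs=\ker\alpha$ the variety $\Red'$ is the linear space $\Gamma_\alpha=\PP(\gp'/\ker\alpha)$, of dimension $m(\alpha)$. By the corollary, $\Gamma_\alpha$ lies in the smooth locus of $\Red$, and its normal bundle is trivial with fibre $\gk/\gk'$. The set $\Red_1=\bigcup_\alpha K\Gamma_\alpha$ is open and smooth. The root space decomposition shows that the tangent spaces at $\ga$ to the $\Gamma_\alpha$ span $T_\ga\Red$.

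\section{Picard group}

\subsection{Chains of lines}
The first lemma adapts a standard argument on varieties connected by unsplit families of rational curves \cite[IV.3.13]{Ko}.

\begin{lemma}\label{le:chain}
A line bundle $L$ on $X$ which is trivial on every $\Gamma_\alpha$ is torsion.
\end{lemma}

\begin{proof}
Consider the morphisms $\phi:Y\to X$ such that $Y$ is a smooth projective variety, $\phi(Y)$ meets $\Red_o$, and $\phi^*L$ is trivial. A point is an example. Choose one with $\dim\phi(Y)$ maximal.

After replacing $Y$ by a generically finite cover, we may label the roots $\alpha$ of the Cartan subspace $\phi(y)$ for general $y$. We may also assume that $\ker\alpha$ and its centralizer in $\gp$ extend to subbundles $\mathcal Z\subset\mathcal W$ of $\gp\otimes\mathcal O_Y$. The projective bundle $\PP(\mathcal W/\mathcal Z)$ maps to $\Red$, and this map lifts to $X$. It extends $\phi$, which corresponds to a section of the bundle. The pull-back of $L$ is trivial on a general fibre and on the section, so it is trivial.

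By maximality, $\phi(Y)$ contains all the spaces $\Gamma_\alpha$ through its general point. Their tangent spaces span that of $X$, so $\phi$ is onto. Restrict $\phi$ to a subvariety generically finite over $X$ and push forward divisors. This shows that a multiple of $L$ is trivial.
\end{proof}

\subsection{Lines through a regular nilpotent reduction}

\begin{lemma}\label{le:lines}
For an irreducible pair, the lines of all the spaces $\Gamma_\alpha$ are numerically equivalent in $X$.
\end{lemma}

\begin{proof}
Let $e$ be a regular nilpotent element and $\gu=\gp^e$. The gradient at $e$ of an invariant of degree $d$ has $h$-weight $2d-2$. Since $W$ is irreducible, exactly one basic invariant has degree two. So $\gu=\C e\oplus\gz$, where $\gz$ has weights greater than two. The one-parameter group generated by $h$, combined with scaling, contracts $e+\gz$ to $e$. Hence every element of $\gu\setminus\gz$ is regular.

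The members of a line of $\Red$ through $\gu$ share a hyperplane of $\gu$. This hyperplane contains no regular element, so it is $\gz$. Thus every such line lies in the linear space $\Pi=\PP(\gp^{\gz}/\gz)\subset\Ab_r$. Since $\Pi$ meets the open set $\Red_r$, it is contained in $\Red$ and lifts to $X$.

Fix a line of $\Gamma_\alpha$ through $\ga$, and take the closure of its $K$-orbit in the Chow variety of $X$. The members of this family have $H$-degree one, so they are integral, and they cover $X$. One of them passes through the smooth point $\gu$. It is then the lift of a line of $\Pi$. All lines of $\Pi$ are numerically equivalent.
\end{proof}

\begin{theorem}\label{th:pic}
For an irreducible pair, $\Pic X=\mathbb ZH$, and $\Pic\Red_r$ has no torsion.
\end{theorem}

\begin{proof}
The set of regular elements of $\gp$ is simply connected, as its complement has codimension at least two. It is an open subset of the tautological vector bundle on $\Red_r$. So $\Red_r$ is simply connected, and so is the normal variety $X$. A line bundle of finite order $n$ defines a connected \'etale cover of degree $n$. Hence neither Picard group has torsion.

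By Lemma~\ref{le:lines}, a line bundle $L$ on $X$ has the same degree $a$ on all the $\Gamma_\alpha$. By Lemma~\ref{le:chain}, $L=aH$.
\end{proof}

\section{Canonical class}

\subsection{An invariant section}
The Killing form defines a $K$-invariant volume form $\omega$ on $\Red_o$, up to sign. Its discriminant on the tautological bundle is an invariant section $\Delta$ of $2H$, which does not vanish on $\Red_o$. For a uniform pair we put
\[
s=\omega^2\Delta^{m+1}.
\]
This is an invariant rational section of $2(K_X+(m+1)H)$.

\begin{lemma}\label{le:s}
The degree of $-K_X$ on $\Gamma_\alpha$ is $m(\alpha)+1$. If the pair is uniform, $s$ has neither zero nor pole on $\Red_1$.
\end{lemma}

\begin{proof}
The first claim, which is in \cite[\S8]{LB}, follows from the triviality of the normal bundle.

In the uniform case $2(K_X+(m+1)H)$ is therefore trivial on $\Gamma_\alpha$. The connected group $K'$ acts trivially on $\ker\alpha$ and orthogonally on $\gp'/\ker\alpha$ and $\gk/\gk'$. So it fixes the constant sections of this bundle. It has a dense orbit in $\Gamma_\alpha$, so the restriction of $s$ is a non-zero constant section. We conclude with Corollary~\ref{co:sub}.
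\end{proof}

\subsection{A criterion}

\begin{proposition}\label{pr:crit}
Let the pair be irreducible.
\begin{enumerate}
\item If $K_X$ is $\Q$-Cartier, then the pair is uniform and $s$ has neither zero nor pole on $X$.
\item If the pair is uniform and $\codim(\Red\setminus\Red_r)\ge2$, then $-K_X=(m+1)H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem~\ref{th:pic}, $-K_X$ is $\Q$-linearly equivalent to some $aH$. Lemma~\ref{le:s} gives $m(\alpha)+1=a$ for all $\alpha$. So a multiple of the divisor of $s$ is the divisor of a function $f$. This function is regular on $\Red_1$, hence constant on every translate of every $\Gamma_\alpha$. Its differential thus vanishes on $\Red_o$, and $f$ is constant.

(2) The centralizer of a regular element $x$ lies in $\Red_1$ unless $x_s$ is killed by two non-proportional roots. Such elements have codimension at least two in $\gp$, so $\Red_r\setminus\Red_1$ has codimension at least two. By Lemma~\ref{le:s}, $K_X+(m+1)H$ is torsion on $\Red_r$. It is therefore trivial on $\Red_r$, whose complement in $X$ contains no divisor.
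\end{proof}

\section{Divisors of nilpotent reductions}

In this section we prove the following statement.

\begin{theorem}\label{th:bad}
For each of the eleven pairs of Table~\ref{ta:bad}, $\Red$ contains a divisor of nilpotent reductions, and $K_X$ is not $\Q$-Cartier.
\end{theorem}

\subsection{Degeneration along a grading}
Let $\lambda:\C^*\to K$ define gradings of $\gk$ and $\gp$, with $\lambda(t)$ acting by $t^{-j}$ in degree $j$. Put
\[
U=\exp\gk_{<0},\qquad \kappa=\sum_{j>0}j\dim\gk_j,\qquad \gr\ga=\lim_{t\to0}\lambda(t)\ga .
\]
The space $\gr\ga$ is spanned by the top-degree components of the elements of $\ga$. It does not change when $\ga$ is moved by $U$ or by $\lambda$.

Let $d$ be the top degree of $\gp$. Let $S$ be an irreducible component of the set of Cartan subspaces with $\gr\ga=\gu_d\oplus\gu_{d-1}$, where $\gu_j\subset\gp_j$ and $\dim\gu_{d-1}=k$. We consider two situations. In the first, $d=1$ and $k=0$. In the second, $d=2$ and the Killing form is non-zero on $\ga\cap\gp_{<2}$ for general $\ga\in S$. Put
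\[
c=k(\dim\gp_d-r+k),\qquad \tau=(m+1)(dr-k)-\kappa+c .
\]
Let $F$ be the set of subspaces
\[
\gu_d+\{x+n(x)\mid x\in\gu_{d-1}\},\qquad n\in\Hom(\gu_{d-1},\gp_d/\gu_d)\simeq\C^c,
\]
where $\gu_d\oplus\gu_{d-1}$ runs through $\gr S$.

\begin{proposition}\label{pr:degen}
Let the pair be irreducible and uniform. Assume the following, for general $\ga\in S$.
\begin{enumerate}
\item[(a)] The bracket induces a surjection $\gk\to\Hom(\ga\cap\gp_{<d},\gp_d/\gu_d)$.
\item[(b)] No non-zero element of $\gk_{<0}$ centralizes $\ga$.
\item[(c)] $\dim\gr S\ge\dim\Red-c-\dim U-1$.
\item[(d)] The map $U\times F\to\Gr(r,\gp)$ is generically finite.
\end{enumerate}
Then $D=\overline{UF}$ is a divisor of $\Red$. If $K_X$ is $\Q$-Cartier, then $\tau\in\{1,2\}$. If moreover $k=0$, every local function vanishing on $D$ vanishes to order at least $\tau$ on the arc $\lambda(t)\ga$.
\end{proposition}

\begin{proof}
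Near $\ga$, choose bases $x_1,\dots,x_r$ of the Cartan subspaces as follows. The first $r-k$ vectors have independent components in $\gp_d$. The components in $\gp_d$ of the last $k$ vectors lie in a fixed complement of $\gu_d$, and they form a matrix $n\in\C^c$. By (a), the entries of $n$ are part of a coordinate system, and $S$ is defined by $n=0$.

The group generated by $\lambda$ and $U$ has finite stabilizer at $\ga$. Indeed, an element of its Lie algebra centralizing $\ga$ lies in $\gk_{<0}$, as one sees on top-degree components, and (b) applies. So (c) is an equality, and $\gr$ immerses a local slice $\Sigma\subset S$ transverse to the orbits of this group.

Extend $\Sigma$ to an analytic family $\ga(\sigma,n)$ with $\ga(\sigma,0)=\sigma$, and put
\[
\Psi(g,t,\sigma,n)=g\lambda(t)\,\ga(\sigma,n),\qquad g\in U .
\]
This is a local isomorphism onto $\Red_o$ where $t\ne0$ and $n$ is small. By invariance of $\omega$,
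\[
\Psi^*\omega=t^{-\kappa}J(\sigma,n)\,dg\wedge\frac{dt}{t}\wedge d\sigma\wedge dn,\qquad J(\sigma,0)\ne0 .
\]

Now put $\widetilde\Psi(g,t,\sigma,n)=\Psi(g,t,\sigma,tn)$. As $t\to0$, the frame
\begin{equation}\label{eq:frame}
t^d\lambda(t)x_i\quad(i\le r-k),\qquad t^{d-1}\lambda(t)x_i\quad(i>r-k)
\end{equation}
of $\lambda(t)\ga(\sigma,tn)$ converges to a basis of the member of $F$ given by $\gr\sigma$ and $n$. So $\widetilde\Psi$ extends over $t=0$ and lifts to $X$. By (d) it is generically finite on $\{t=0\}$, whose image is dense in $D$. Hence $D$ is a divisor.

Let $\rho$ be the ramification index of the lift along $t=0$. The form $\widetilde\Psi^*\omega$ has order $c-\kappa-1$. In the frame \eqref{eq:frame}, $\Delta$ has order $2(dr-k)$. So $\widetilde\Psi^*s$ has order $2(\tau-1)$. If $K_X$ is $\Q$-Cartier, Proposition~\ref{pr:crit} shows that this order is also $2(\rho-1)$. Thus $\tau=\rho$.

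Finally, functions vanishing on $D$ pull back with order at least $\rho$. The coefficients of the Killing form on the tautological bundle vanish on $D$. One of them has order exactly two in the frame \eqref{eq:frame}, so $\rho\le2$.
\end{proof}

\begin{table}[ht]
\caption{The minimal pairs which are not Fano}\label{ta:bad}
\[
\begin{array}{c|cccccc}
\text{pair}&\dim\Red&\dim U&\kappa&dr-k&c&\tau\\ \hline
A_7[1]&28&6&6&7&0&8\\
C_4[1]&16&3&3&4&0&5\\
D_4[1],\ B_4[1],\ F_4[1]&12,\ 16,\ 24&1&2&4&0&6\\
A_5[2]&30&9&9&5&0&6\\
B_5[2]&50&15&25&9&6&8\\
C_4[2]&32&10&10&4&0&2\\
D_4[2]&24&9&10&4&4&6\\
F_4[2]&48&15&16&4&4&0\\
A_4[4]&40&15&15&4&0&5
\end{array}
\]
\end{table}

Table~\ref{ta:bad} records the numbers attached to the gradings described below. To prove Theorem~\ref{th:bad} we must check (a)--(d) for each of them, and exclude $\tau=2$ for $C_4[2]$.

Condition (a) is empty when $k=0$. Condition (b) is automatic for $m\le2$, because the centralizer of $\ga$ in $\gk$ is then toral. Condition (d) holds as soon as a general $\gu\in F$ determines the parabolic subalgebra $\gk_{\ge0}$. Outside \S\ref{ss:contact}, this subalgebra will be the stabilizer of $\gu V$, where $V$ is the standard representation.

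\subsection{Linear sections}
The constructions of this subsection are instances of the classical association of point sets \cite{EP}. We take $d=1$ and $k=0$.

\emph{The pairs $A_5[2]$, $A_7[1]$ and $A_4[4]$.} Grade $\g$ by a decomposition $V=V_+\oplus V_-$ into subspaces of equal dimension, isotropic in the last two cases. Then $\gp_1$ is $V_+\otimes V_-^*$, $S^2V_+$ or $\Lambda^2V_+$ respectively. Its decomposable tensors form
\[
\PP^2\times\PP^2,\qquad v_2(\PP^3),\qquad \Gr(2,5).
\]
Each of these varieties has codimension $r-1$ and degree $r+1$. So a general $r$-plane $\gu\subset\gp_1$ is spanned by $r+1$ decomposable tensors with sum zero:
\[
\sum u_i\otimes v_i=0,\qquad \sum u_i^2=0,\qquad \sum u_i\wedge v_i=0 .
\]

In the first case this relation gives an exact sequence $0\to V_-\to\C^6\to V_+\to0$. In the other two it gives an isotropic embedding of $V_-$ in the orthogonal space $\C^8$ or in the symplectic space $(\C^2)^5$. We use it to identify $V$ with the coordinate space, by Witt's theorem in the last two cases. The $r+1$ coordinate projectors then have the given tensors as components of degree one. Their traceless combinations form a Cartan subspace with $\gr\ga=\gu$.

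Thus $\gr S$ is dense in $\Gr(r,\gp_1)$, of dimension $20$, $21$ or $24$. This is (c). For $A_4[4]$, an element centralizing $\ga$ preserves the five coordinate planes. For general $\ga$ they all meet $V_-$ trivially, and (b) follows.

\emph{The pair $C_4[1]$.} Here $\gk=\mathfrak{gl}(E)$ and $\gp=S^2E\oplus S^2E^*$ with $\dim E=4$. The Cartan subspaces are the spans $\langle v_i^2+v_i^{*2}\rangle$ for dual bases $(v_i)$ and $(v_i^*)$. Write $E=E'\oplus E''$ with $\dim E'=1$, and grade so that $\gp_1=S^2E'\oplus S^2E''^*$.

The tensors $a^2+b^2$ form a cone over the Veronese surface, of degree four in $\PP^6$. So a general $4$-plane $\gu\subset\gp_1$ is spanned by four tensors $a_i^2+b_i^2$. After rescaling them we have $\sum a_i\otimes b_i=0$. The resulting exact sequence $0\to E''\to\C^4\to E'\to0$ gives a basis of $E$ for which $\gr\ga=\gu$. Hence $\dim\gr S=12$, which is (c).

\emph{The pair $C_4[2]$.} Grade by a Lagrangian decomposition $V=V_+\oplus V_-$, so that $\gp_1=S^2V_+$. As above, vectors $u_i,v_i$ spanning $V_+$ with $\sum_{i=1}^4u_i\wedge v_i=0$ give a Cartan subalgebra. It has a basis of rank two matrices $x_i$ whose components of degree one are the $u_iv_i$.

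Take four lines in a ruling of a smooth quadric of $\PP(V_+)$. Their Pl\"ucker vectors lie on a conic, so they satisfy such a relation. Take two general points $u_i,v_i$ on each line. These data have $9+4+8=21$ parameters.

The point $u_1v_1$ is isolated among the rank two quadrics in $\PP\langle u_iv_i\rangle$. Indeed, the normal space to the rank two locus there is $S^2(V_+/\langle u_1,v_1\rangle)$, and the three other quadrics project to a basis of it. The same holds for the other three points. So the data are determined by $\langle u_iv_i\rangle$ up to finitely many choices, and (c) holds.

The members of $D$ consist of matrices of square zero. But $x_1^2$ has the non-zero component $u_1\wedge v_1$ in degree one, up to a scalar. So $(t\lambda(t)x_1)^2$ has order one in $t$. By the last assertion of Proposition~\ref{pr:degen}, $\tau=2$ is impossible if $K_X$ is $\Q$-Cartier.

\subsection{Contact gradings}\label{ss:contact}
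Let $\g$ have type $D_4$, $B_4$ or $F_4$, and grade it by the highest coroot. Then $\g_2$ is a line, and the bracket is a symplectic form on $\g_1$. The long roots span a subalgebra $\mathfrak{so}_8$, whose part of degree zero has derived algebra $\mathfrak{sl}(E_1)\oplus\mathfrak{sl}(E_2)\oplus\mathfrak{sl}(E_3)$ with $\dim E_j=2$. We have
\[
\g_{\pm1}\simeq(E_1\otimes E_2\otimes E_3)\oplus\bigoplus_{j\in J}E_j,
\]
where $J$ is $\emptyset$, $\{3\}$ or $\{1,2,3\}$ respectively. For each $j\in J$, the algebra $\g_0$ also contains the tensor product of the two other spaces $E_i$.

Write $\C^8=M\oplus N$, with $N=E_1\otimes E_2$ and $M=M_+\oplus M_-$, where $M_\pm\simeq E_3$ is isotropic. Take orthonormal bases $m_i=m_i^++m_i^-$ of $M$ and $n_i$ of $N$. The relation $(m_i,m_i)=1$ shows that $m_i^+$ and $m_i^-$ are independent in $E_3$. The space $\ga=\langle m_i\wedge n_i\rangle$ is a Cartan subalgebra of $\g$ contained in $\g_1\oplus\g_{-1}$. It is the graph of a map $\phi$ on $\gu=\gr\ga=\langle x_i\rangle$, where
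\[
x_i=n_i\otimes m_i^+,\qquad \phi(x_i)=n_i\otimes m_i^- .
\]
In particular $\lambda(-1)$ is the split involution. By triality, $\ga$ has similar descriptions with $E_1$ or $E_2$ in place of $E_3$.

Any four distinct points of $\PP(E_3)$ occur as the $[m_i^+]$, since they have representatives with $\sum(m_i^+)^2=0$. The $x_i$ are then the only decomposable tensors of $\gu\subset N\otimes E_3$, up to scalars. So the spaces $\gu$ depend on $6+4=10$ parameters inside $E_1\otimes E_2\otimes E_3$. We take $\ga$ general.

If $3\in J$, an element $z\in N\subset\g_0$ moves $\gu$ in the direction
\begin{equation}\label{eq:z}
x_i\longmapsto\gamma\,(z,n_i)\,m_i^+\in E_3,\qquad\gamma\ne0 .
\end{equation}
This depends injectively on $z$, and the same holds for the other $j\in J$. We obtain a space $T$ of tangent directions to $\gr S$ at $\gu$, of dimension $10+4|J|$. This number is $10$, $14$ or $22$.

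A general $x\in\gu$ has a square of rank two on $\C^8$. So $(\ad x)^4$ is non-zero and has image $\g_2$. The same is true for $x+\g_2$, and (d) follows in all cases.

\emph{The pairs $D_4[1]$, $B_4[1]$ and $F_4[1]$.} We have $\gp=\g_1\oplus\g_{-1}$, $d=1$ and $U=\exp\g_{-2}$. The dimension of $T$ gives (c).

\emph{The pairs $D_4[2]$ and $F_4[2]$.} We take $d=2$ and $k=4$. Condition (a) holds because $\g_1\to\Hom(\gu,\g_2)$ is onto. For $D_4$, the dimension of $T$ gives (c). For $F_4$ we need six more dimensions.

For $y'\in\g_1$, the components of degrees two and one of $\exp(\ad y')(x+\phi x)$ are
\[
[y',x]+\tfrac16(\ad y')^3\phi x\qquad\text{and}\qquad x+\tfrac12(\ad y')^2\phi x .
\]
Let $y=y_1+y_2+y_3\in E_1\oplus E_2\oplus E_3\subset\g_1$ be small. It commutes with $\gu$. So the implicit function theorem gives $y'=y+O(|y|^3)$ for which the first expression vanishes for all $x\in\gu$. Then $\ga_y=\exp(\ad y')\ga$ lies in $S$, and $\gr\ga_y$ differs from $\gu$ by $Q(y)+O(|y|^3)$, where $Q(y)x=\frac12(\ad y)^2\phi x$.

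By equivariance under the three groups $SL(E_j)$, the $y_j$ commute with each other, and the $E_3$-component of $Q(y)$ is
\[
x_i\longmapsto\gamma'\,(y_1\otimes y_2,n_i)\,m_i^- .
\]
The constant $\gamma'$ is not zero. To see this, take $\epsilon_1+\epsilon_2$ as the highest root. Adding to the long root $-\epsilon_1-\epsilon_3$ first $\epsilon_1$, and then $\frac12(\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4)$, gives a root at each step. The two roots added belong to different spaces $E_j$, and triality permutes these spaces.

Compare with \eqref{eq:z}, and recall that $m_i^+$ and $m_i^-$ are independent. We see that $Q(y)$ modulo $T$ determines $y_1\otimes y_2$, and likewise $y_2\otimes y_3$ and $y_3\otimes y_1$. So it determines a general $y$ up to sign, and $dQ_y$ has rank six modulo $T$.

At $\ga_{\varepsilon y}$, the image of the differential of $\gr$ contains a subspace tending to $T$ as $\varepsilon\to0$. It also contains vectors $dQ_y(\eta)+O(\varepsilon)$ for all $\eta$. Hence $\dim\gr S\ge22+6=28$, which is (c).

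\subsection{Five lines in $\PP^4$}
It remains to treat $B_5[2]$. Write $V=V_+\oplus\C w\oplus V_-$ with $V_+=V_-^*$ isotropic of dimension five. Then $\g_2=\Lambda^2V_+$ and $\g_1=V_+\wedge w$. We take $d=2$ and $k=1$.

Let $\gu_2\subset\g_2$ be a general $4$-plane and $f\in V_+$ a general vector. We construct $\ga$ satisfying (a), with $\gr\ga=\gu_2\oplus\C f\wedge w$. One component $S$ then has $\dim\gr S=24+4=28$, which is (c).

The space $\gu_2$ is spanned by five decomposable bivectors with sum zero, Segre's five associated lines. Its image in $\Lambda^2(V_+/\C f)$ is a general $4$-plane. So it equals $L'\wedge L''$ for some decomposition $V_+=L'\oplus L''\oplus\C f$ with $\dim L'=\dim L''=2$. The five bivectors are therefore $p_i\wedge q_i$, with $p_i\in L'\oplus\C f$ and $q_i\in L''\oplus\C f$. The tensor $\sum p_i\otimes q_i$ is symmetric, whence
\[
\sum p_i\otimes q_i=\gamma\,f\otimes f
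\]
for a scalar $\gamma$.

The $p_i$ span a $3$-plane. Otherwise $\gu_2\subset L\wedge V_+$ for a $2$-plane $L$, and such spaces $\gu_2$ depend on only $6+12<24$ parameters. The $q_i$ span a $3$-plane too. As $\C^5$ contains no pair of orthogonal $3$-planes, $\gamma\ne0$.

Give $\C^{11}$ the quadratic form $2\sum_{i=1}^5 s_is_i'+s_0^2$. The map
\[
\xi\longmapsto\bigl((p_i(\xi))_i,\ (q_i(\xi))_i,\ \sqrt{-2\gamma}\,f(\xi)\bigr)
\]
is an isotropic embedding of $V_-$. Extend it to an isometry $V\simeq\C^{11}$, and let $\ga$ be the diagonal Cartan subalgebra. Its standard basis $x_i$ has components $p_i\wedge q_i$ in degree two, up to a common sign. So $\ga\cap\g_{<2}$ is spanned by the non-isotropic element $a=\sum x_i$. For $\xi\in V_-$ we have
\[
(a\xi,a\xi)=-2\gamma f(\xi)^2 .
\]
Hence the component of $a$ in degree one is a non-zero multiple of $f\wedge w$, and $\gr\ga$ is as required.

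Condition (a) says that an element $\nu\in\Lambda^2V_-$ which commutes with $a$ and is orthogonal to $\gu_2$ must vanish. The image of $\nu$ is an $a$-stable subspace of $V_-$. By the last formula it lies in $\ker f=L'^*\oplus L''^*$. The element $a$ acts on these two summands by $1$ and $-1$, so $\nu\in L'^*\wedge L''^*$. Since $\gu_2$ projects onto $L'\wedge L''$, we get $\nu=0$. This completes the proof of Theorem~\ref{th:bad}.

\section{Nilpotent reductions in small rank}

\begin{theorem}\label{th:good}
For the twenty pairs of the Main Theorem, the nilpotent reductions have codimension at least two in $\Red$.
\end{theorem}

\subsection{A dimension estimate}
Let $D$ be an irreducible component of the set of nilpotent reductions. Let $Ke$ be the orbit which is dense in the union of its members, and let $D_e$ be the set of members containing $e$. Let $\gn$ be the part of $\gp^e$ of positive $h$-weight. Put $\delta=\dim\gp^e$ and $\mu=\dim\gn$.

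\begin{lemma}\label{le:count}
We have $\codim D=\delta-\dim D_e$, and every member of $D_e$ lies in $\gn$.
\end{lemma}

\begin{proof}
The incidence variety gives $\dim D+r=\dim Ke+\dim D_e$, and $\dim Ke=\dim\gp-\delta$. This proves the formula. If $\gu\in D_e$, then $\gu\subset\overline{Ke}$, so $\gu$ is tangent to $Ke$ at $e$. Hence $\gu\subset\gp^e\cap[\g,e]=\gn$.
\end{proof}

For the classical pairs we view elements as matrices in the standard representation $V$. In type $A$, the space $\C\oplus\gu$ is closed under products for every reduction $\gu$. In types $B$ and $C$, the space $\gu$ is closed under triple products. Indeed these closed conditions hold for Cartan subspaces.

Let $Z$ be the span of the positive powers of $e$ in type $A$, of its odd powers in types $B$ and $C$, and of $e$ alone for the exceptional pairs. Put $z=\dim Z$. Then $D_e\subset\Gr(r-z,\gn/Z)$, so
\begin{equation}\label{eq:bound}
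\codim D\ge\delta-(r-z)(\mu-r).
\end{equation}
If $z\ge r-1$, this bound is at least $r$. This settles rank two, and from now on we assume $z\le r-2$.

\begin{lemma}\label{le:gain}
Suppose that multiplication by $e$ in type $A$, or by $e^2$ in types $B$ and $C$, is non-zero on $\gn/Z$. Then the bound \eqref{eq:bound} increases by $\min(r-z,\mu-r)$.
\end{lemma}

\begin{proof}
The members of $D_e$ are stable under this nilpotent operator. Its conjugates degenerate to an operator of rank one, and the dimension of the set of stable subspaces can only increase in the limit. A subspace stable under an operator of rank one contains its image or lies in its kernel. These conditions have codimensions $\mu-r$ and $r-z$.
\end{proof}

\subsection{Divisors of graded reductions}

\begin{lemma}\label{le:graded}
Suppose that $D$ is a divisor, and that its general member is conjugate to a subspace $\gu\subset\gp_1$ for some fixed grading $\lambda$. Then $\gu$ is the projection of a Cartan subspace contained in $\gp_{\le1}$.
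\end{lemma}

\begin{proof}
Let $x\in X$ lie above $\gu$. It is fixed by $\lambda$. Since $\gu$ is general, $X$ and the divisor $X\setminus\Red_o$ are smooth at $x$. Linearize the action at $x$, with a coordinate $u$ defining this divisor.

The group $\lambda$ acts non-trivially on the fibre of $H$ at $x$. The invariant section $\Delta$ is locally a unit times a power of $u$. So $u$ has non-zero weight. The $u$-axis therefore provides a Cartan subspace $\ga$ such that $\lambda(t)\ga$ tends to $\gu$ as $t$ tends to $0$ or to $\infty$. The second case would give $\ga\subset\gp_{\ge1}$, which consists of nilpotent elements. The first case gives the claim.
\end{proof}

\subsection{Type $A$}
Suppose first that $e^2=0$. Then $\gu^2=0$ for all $\gu\in D$. For $m=2$, this gives $\gu\subset\Hom(V/I,I)$ for a subspace $I$. For $m=1$ or $4$, it gives $\gu\subset S^2I$ or $\gu\subset\Lambda^2I$ for a maximal isotropic subspace $I$. No such $\gu$ exists for $A_4[1]$. In the other cases, counting the choices of $I$ and $\gu$ gives:
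\[
\begin{array}{c|cccccc}
&A_3[1]&A_5[1]&A_6[1]&A_3[2]&A_4[2]&A_3[4]\\ \hline
\dim D\le&1&8&6&7&14&19\\
\dim\Red&6&15&21&12&20&24
\end{array}
\]
This settles rank three.

In the remaining cases $m\le2$, and $e$ has Jordan type $\pi_1\ge\dots\ge\pi_\ell$ with $3\le\pi_1\le r-1$. We have $z=\pi_1-1$. Counting the intertwiners between Jordan blocks gives
\[
\delta=r+m\sum_j(j-1)\pi_j,\qquad
\delta-\mu=\ell-1+m\cdot\#\{i<j\mid\pi_i=\pi_j\}.
\]
For $A_4[2]$, the types $32$ and $311$ have $(\delta,\mu)=(8,7)$ and $(10,6)$. The bound \eqref{eq:bound} is $2$ and $6$. For $m=1$, hooks have $\mu=r$, so the bound is $\delta\ge r$. The other types are:
\[
\begin{array}{c|cccccccccc}
\pi&32&42&33&321&52&43&421&331&322&3211\\ \hline
\delta&6&7&8&9&8&9&10&11&12&13\\
\mu&5&6&6&7&7&8&8&8&9&9\\
\text{bound}&4&5&5&3&6&3&4&3&0&1
\end{array}
\]
In the last two cases, $e$ times the weight one intertwiner between blocks of sizes $3$ and $2$ does not lie in $Z$. Lemma~\ref{le:gain} adds $3$ to these bounds.

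\subsection{Types $B_3$ and $C_3$}
Here $z=1$, so $e^3=0$. Let $o$ and $p$ be the dimensions of the parts of $\g^e$ of odd weight and of positive even weight. They are read from the Jordan type \cite{CM}.

For $m=2$ we have $\delta=\dim\g^e$ and $\mu=o+p$. For $m=1$ we have $\delta=(\dim\g^e+3)/2$ and $\mu\le\min(\delta,o/2+p)$. To see the last inequality, let $e^-$ be the third element of the triple. For odd $j$, the non-degenerate form $(x,(\ad e^-)^jy)$ on the weight $j$ part of $\g^e$ is anti-invariant under $\theta$. So this part is evenly divided between $\gk$ and $\gp$.

The bound \eqref{eq:bound} gives:
\[
\begin{array}{c|cccc|cccc}
&\multicolumn{4}{c|}{B_3}&\multicolumn{4}{c}{C_3}\\
\text{type}&331&322&31^4&2^21^3&33&222&2211&21^4\\ \hline
\dim\g^e&7&9&11&13&7&9&11&15\\
o&0&4&0&6&0&0&4&4\\
p&6&2&5&1&4&6&3&1\\
\text{bound},\ m=2&1&3&7&5&5&3&3&11\\
\text{bound},\ m=1&1&4&3&6&3&0&3&9
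\end{array}
\]

For the type $331$, the bound equals $1$ only if $\mu\ge5$. The space $\gn$ lies in a Heisenberg algebra of dimension seven, so it is then not abelian. Thus $D_e\ne\Gr(2,\gn/Z)$, and \eqref{eq:bound} is strict.

For the type $222$ with $m=1$, the bound is less than $2$ only if $\mu=6$. Then $\gn$ is one of the two summands of $\gp=S^2E\oplus S^2E^*$. If $D$ were a divisor, Lemma~\ref{le:graded} would show that its general member has the form $\langle v_1^2,v_2^2,v_3^2\rangle$. These spaces depend on six parameters, while $\dim\Red=9$.

\subsection{The pair $B_4[2]$}
We have $\dim\Red=32$. If $z=2$, the type of $e$ is $531$, $522$, $51^4$ or $441$. The values of $(\delta,\mu)$ are $(8,8)$, $(10,7)$, $(12,6)$ and $(10,7)$. The bounds are $0$, $4$, $8$ and $4$. For $531$, multiplication by $e^2$ sends the weight two intertwiner between the blocks of sizes $5$ and $3$ outside $Z$. Lemma~\ref{le:gain} raises the bound to $2$.

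Assume now that $z=1$, so that $\gu^3=0$ for all $\gu\in D$. We distinguish cases by the rank of $e^2$.

\emph{Rank three.} The type is $333$ and $\delta=12$. The space $\gn/Z$ is the sum of the traceless symmetric $3\times3$ matrices and of the skew ones. The bracket is the commutator of the symmetric components. So the symmetric components of $\gu/Z$ form a commuting space, of dimension $k\le2$. The commuting planes form a threefold \cite[\S3.1]{IM1}. We count the choices of this space, of the intersection of $\gu/Z$ with the skew matrices, and of a graph. This gives at most $3+2+4$ parameters for $k=2$, at most $4+2+1$ for $k=1$, and none for $k=0$. Hence $\codim D\ge3$.

\emph{Rank two.} The type is $33111$. By Lemma~\ref{le:count}, $\gu$ lies in the nilradical of the stabilizer of an isotropic plane. This case is treated at the end.

\emph{Rank at most one.} Let $\gu\in D$ be general, and put $J=\gu^2V$. If $J=0$, then $\gu\subset\Lambda^2I$ with $I$ maximal isotropic, and $\dim D\le10+8$.

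Suppose that $J=\C f$. Write $V=\C f\oplus V'\oplus\C f^*$, and write $x\in\gu$ as $f\wedge\xi_x+\bar x$ with $\xi_x\in V'$ and $\bar x\in\mathfrak{so}(V')$. The condition $xyV\subset\C f$ gives $\bar x\bar y=0$ and $\bar x\xi_y=0$. So the images of the $\bar x$ span an isotropic subspace $J'\subset V'$ of dimension $0$, $2$ or $3$, and
\[
\gu\subset(f\wedge J'^\perp)\oplus\Lambda^2J' .
\]
The right-hand side has dimension at most seven. The pair $(\C f,J')$ has at most $14$ parameters. So $\dim D\le14+12$.

Suppose that $\dim J\ge2$. The quadratic map $x\mapsto x^2$ takes values of rank at most one, not all proportional. By unique factorization, $x^2=\varphi(x)^2$ in $S^2V$ for a linear map $\varphi:\gu\to V$ of rank at least two. Choose $x,y\in\gu$ and $\xi,\eta\in V$ with $\xi,\eta$ dual to $\varphi(x),\varphi(y)$. Up to a scalar, the Gram matrix of $x\xi,y\eta,x\eta,y\xi$ is
\[
\begin{pmatrix}2&1\\1&2\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}.
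\]
So $\gu V$ contains a non-degenerate $4$-plane. Its radical $I=\gu V\cap\ker\gu$ contains $J$ and is orthogonal to this $4$-plane, so $\dim I=2$. Since $\gu I^\perp=J$ and $\gu I=0$, the algebra $\gu$ lies in the nilradical of the stabilizer of $I$.

\emph{The remaining case.} A general member of $D$ is now conjugate to a subspace $\gu\subset\g_1\oplus\g_2$, for the contact grading given by $V=V_+\oplus V_0\oplus V_-$ with $\dim V_+=2$. The choice of $V_+$ has $11$ parameters. If $\gu\supset\g_2$, then $\gu/\g_2$ is an isotropic $3$-plane of $\g_1=\C^{10}$, and $\dim D\le11+18=29$.

Otherwise $\gu$ is the graph of a linear form on an isotropic $4$-plane of $\g_1$. It is conjugate to this $4$-plane under $\exp\g_1$. Suppose that $D$ is a divisor. By Lemma~\ref{le:graded}, the $4$-plane is the projection of a Cartan subalgebra $\ga\subset\g_{\le1}$.

This $\ga$ has a basis $p_i\wedge q_i$ given by four mutually orthogonal planes. Its components of degree two vanish, so we may take $q_i\in V_0\oplus V_-$. The projection is then spanned by the $p_i^+\wedge q_i^0$, with $p_i^+\in V_+$ and with mutually orthogonal $q_i^0\in V_0$. The points $[q_i^0]$ of $\PP^4$ have at most $4+3+2+1$ parameters if three of them are independent, and at most $6+4$ otherwise. The points $[p_i^+]$ have four parameters, and so does the linear form. Thus $\dim D\le11+10+4+4=29$, a contradiction. Theorem~\ref{th:good} is proved.

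\section{Proof of the Main Theorem}

The implication (3)$\Rightarrow$(2) and the formula for $K_X$ are Proposition~\ref{pr:crit}(2). The implication (2)$\Rightarrow$(1) holds by definition.

Assume (1). By Proposition~\ref{pr:crit}(1), the pair is some $\Phi[m]$. Suppose that it is not in the list. Then the Dynkin diagram of $\Phi$ contains one of the following subdiagrams:
\begin{itemize}
\item $A_7$, $B_4$, $C_4$, $D_4$ or $F_4$, if $m=1$;
\item $A_5$, $B_5$, $C_4$, $D_4$ or $F_4$, if $m=2$;
\item $A_4$, if $m=4$.
\end{itemize}
Let $\gs$ be the common kernel of the simple roots of this subdiagram. Then $\Red'$ is the variety of reductions for a pair of Table~\ref{ta:bad}. Normalization commutes with smooth base change. So by Corollary~\ref{co:sub}, the normalization of $\Red'$ has a $\Q$-Cartier canonical class. This contradicts Theorem~\ref{th:bad}, and (4) follows.

Assume (4). By Corollary~\ref{co:sub}, the complement of $\Red_1$ is covered by finitely many sets $K\Red'_n$. Here $\Red'_n\subset\Red'$ is the set of nilpotent reductions of a derived pair of rank at least two, and $\codim K\Red'_n$ is at least the codimension of $\Red'_n$ in $\Red'$. If the derived pair has several factors with non-zero anisotropic space, each of them contributes at least one to this codimension. Otherwise the relevant factor is again in the list, and Theorem~\ref{th:good} applies. Hence $\codim(\Red\setminus\Red_1)\ge2$.

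Finally, a point $\ker\alpha+\C y$ of $\Gamma_\alpha$ is a regular reduction whenever $y$ is regular in $\gp'$. The irregular elements of $\gp'$ have codimension at least two. So the non-regular reductions have codimension at least two in $\Red_1$ as well, and (3) holds. \qed

\end{document}
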